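# A short proof of the Khinchin theorem for integral points on quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodnik and Shah proved a Khinchin theorem for approximating isotropic directions by integral points of a quadric $Q=m$. We give a short proof of the full theorem. The divergence case uses only the finite covolume of the integral orthogonal group and Fubini's theorem. It needs no independence estimate, no converse to the Borel–Cantelli lemma and no ergodicity. An independent appendix shortens the proof of their shrinking target theorem.

## 1. Introduction

Let $d\ge3$, let $Q$ be a nondegenerate indefinite rational quadratic form on $\mathbb R^{d+1}$, and let $m\in\mathbb Q\setminus\{0\}$. Put
$$X=\{x:Q(x)=m\},\qquad M=\partial X=\{v\in S^d:Q(v)=0\},\qquad \pi(x)=x/\|x\|.$$
Assume that $X(\mathbb Z)=X\cap\mathbb Z^{d+1}$ is nonempty. Let $\mu$ be the normalized Riemannian volume on $M$. It has the same null sets as the measure $\mu_\infty$ of [GS], since both are quasi-invariant under the transitive action of $\mathrm O(Q)$.

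A function $\psi:(0,\infty)\to(0,\infty)$ is *quasi-conformal* if there is $c>0$ with $\psi(ht)\le c\,\psi(t)$ for all $t>0$ and $h\in[1/2,2]$. A point $v\in M$ is *$\psi$-approximable* if
$$\|\pi(x)-v\|<\psi(\|x\|)$$
for infinitely many $x\in X(\mathbb Z)$.

**Theorem 1** (Gorodnik–Shah [GS, Theorem 1.2]). *Let $\psi$ be measurable and quasi-conformal, and put $I(\psi)=\int_1^\infty t^{d-2}\psi(t)^{d-1}\,dt$.*

*(i) If $I(\psi)=\infty$, then almost every $v\in M$ is $\psi$-approximable.*

*(ii) If $I(\psi)<\infty$, then almost no $v\in M$ is $\psi$-approximable.*

### Previous work

The only proof of Theorem 1 that I know is the original one. Its main part, the divergence case, has four steps.

1. The problem is translated into a shrinking target problem on a homogeneous space.
2. The targets are shown to be quasi-independent, by a transversality estimate and a count of lattice elements.
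3. A converse Borel–Cantelli lemma gives a set of positive measure.
4. Ergodicity on $M$, obtained from Mautner's lemma, gives full measure. An auxiliary function $\psi_1=o(\psi)$ absorbs the constants lost on the way.

Related theorems in negative curvature are due to Sullivan [Su] and Hersonsky–Paulin [HP]. The cone $m=0$ is treated in [FKMS], and the exceptional set in (i) is studied in [T]. The standard general route to such results is the theory of ubiquity [BDV], which also rests on quasi-independence.

### What is new

The contribution of this paper is the proof of (i), which uses none of the four steps above.

The idea is to count holes. Suppose that a closed set $A\subset M$ of positive measure avoids all but finitely many approximation balls. At each scale $2^{-j}$, a definite portion of $A$ lies within $O(2^{-j})$ of such a ball (Lemma 2). So $A$ has at least a constant times $2^{j(d-1)}$ holes of radius about $\psi(2^j)$ or more. These holes must fit into a space of finite volume, which forces $I(\psi)<\infty$ (Lemma 3). Full measure comes out directly, and $\psi$ need not be monotone.

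Lemma 2 is a ubiquity-type statement, proved by a form of Dani's correspondence [D]. Studying a closed set through the sizes of its holes is a classical idea in dimension theory [BT, KR]. I have not seen Lemma 3, or this use of it, elsewhere. Part (ii) is proved by a standard unfolding argument (compare [DRS]), with the same arithmetic input as in [GS].

### Results used

Let $G=\mathrm O(Q)$ and $\Gamma=G\cap\mathrm{GL}_{d+1}(\mathbb Z)$. By Witt's theorem, $G$ acts transitively on $X$ and on $M$. We quote two classical finiteness theorems, both of which are also used in [GS].

**(A)** If $L\subset\mathrm{GL}_n$ is a semisimple algebraic group defined over $\mathbb Q$, then $L(\mathbb R)/L(\mathbb Z)$ has a finite invariant measure [BH, Theorem 7.8]. We need this only for orthogonal groups in at least three variables, where it goes back to Siegel [Si].

**(B)** $X(\mathbb Z)$ is a finite union of $\Gamma$-orbits [BH, Theorem 6.9].

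Part (i) uses only (A), and only for $G$.

## 2. Notation and elementary geometry

Put $k=d-1$. We write $a\ll b$ for $a\le Cb$ with a constant $C$, and $a\asymp b$ for $a\ll b\ll a$. Implied constants never depend on the scale $j$ or $T$.

Quasi-conformality gives $\psi(s)\asymp\psi(t)$ whenever $s\asymp t$. Hence
$$I(\psi)<\infty\iff\sum_{j\ge0}\bigl(2^j\psi(2^j)\bigr)^k<\infty.\tag{1}$$

At a point $v\in M$, the gradient of $Q$ is nonzero and tangent to $S^d$. So $0$ is a regular value of $Q|_{S^d}$, and $M$ is a compact $k$-manifold. For the balls $B(y,r)=\{u\in M:\|u-y\|<r\}$ this gives
$$\mu(B(y,r))\ll r^k\quad(y\in\mathbb R^{d+1},\ r>0),\qquad \mu(B(y,r))\gg r^k\quad(y\in M,\ 0<r\le1).\tag{2}$$

For the same reason, a neighbourhood of $M$ in $S^d$ has smooth coordinates $(\xi,s)\in M\times[-s_0,s_0]$, in which $s$ is the value of $Q$ and each $v\in M$ is $(v,0)$. If $x\in X$ has norm $t$, then $Q(\pi(x))=m/t^2$. So for large $t$ the point $\pi(x)$ has coordinates $(\xi(x),m/t^2)$, and
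$$\|\pi(x)-\xi(x)\|\ll\|x\|^{-2}.\tag{3}$$

Let $\lambda$ be Haar measure on $G$, and let $\bar\lambda$ be the induced invariant measure on $G/\Gamma$. It is finite by (A). The projection $G\to G/\Gamma$ does not increase measure, and it maps sets of positive measure to sets of positive measure.

For $e\in M$, the map $p_e:G\to M$, $p_e(g)=\pi(g^{-1}e)$, is a surjective submersion. By Fubini's theorem in local coordinates, a Borel set $E\subset M$ is null if and only if $p_e^{-1}(E)$ is null. Likewise, for each compact $\Omega\subset G$,
$$\lambda\bigl(\Omega\cap p_e^{-1}(E)\bigr)\ll_\Omega\mu(E).\tag{4}$$

## 3. The divergence case

**Lemma 2** (integral points at every scale). *Let $A\subset M$ be closed, with $\mu(A)>0$. For every large $j$ there is a compact set $A_j\subset A$ with $\mu(A_j)\gg1$, such that each $v\in A_j$ admits $x\in X(\mathbb Z)$ with*
$$\|x\|\asymp2^j,\qquad\|\pi(x)-v\|\ll2^{-j}.$$
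*The implied constants may depend on $A$, but not on $j$ or $v$.*

*Proof.* Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $Q$, and let $\perp$ refer to it. Choose $e,f\in M$ with $\langle e,f\rangle\ne0$. Let $a\in G$ multiply $e$ by $2$, multiply $f$ by $1/2$, and fix $\{e,f\}^\perp$ pointwise. With $\ell(y)=\langle y,f\rangle/\langle e,f\rangle$, we have
$$a^jy=2^j\ell(y)\,e+O(\|y\|)\qquad(j\ge0).\tag{5}$$

Fix $x_0\in X(\mathbb Z)$. Since $m\neq0$, the form $Q$ is nondegenerate on $x_0^\perp$. Thus $M\cap x_0^\perp$ is empty or a $(k-1)$-manifold, and so is null. Now $\ell(hx_0)=0$ exactly when $p_f(h)\in x_0^\perp$. Therefore the open set
$$G'=\{h\in G:\ell(hx_0)\ne0\}$$
has null complement in $G$.

Choose a compact set $\Omega\subset p_e^{-1}(A)$ of positive measure, and let $2\varepsilon>0$ be the measure of its image in $G/\Gamma$. Since $\bar\lambda$ is finite, there is a compact set $K\subset G'$ whose image covers $G/\Gamma$ up to measure $\varepsilon$. By invariance, the image of $a^jK$ does the same, for every $j$. Hence the compact set
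$$\Omega_j=\Omega\cap a^jK\Gamma$$
has $\lambda(\Omega_j)\ge\varepsilon$. Put $A_j=p_e(\Omega_j)\subset A$. By (4), $\mu(A_j)\gg1$.

Let $v=\pi(g^{-1}e)$ with $g\in\Omega_j$. Write $g\gamma=a^jh$ with $\gamma\in\Gamma$ and $h\in K$. By (5),
$$\gamma x_0=g^{-1}a^jhx_0=2^j\,\ell(hx_0)\,\|g^{-1}e\|\,v+O(1).$$
By compactness of $\Omega$ and $K$, the error is uniform and $|\ell(hx_0)|\,\|g^{-1}e\|\asymp1$. So one of the two points $x=\pm\gamma x_0\in X(\mathbb Z)$ has the form $\tau v+O(1)$, with $\tau>0$ and $\tau\asymp2^j$. Then $\|x\|=\tau+O(1)$ and $\pi(x)=v+O(2^{-j})$. ∎

**Lemma 3** (counting holes). *Let $A\subset M$ be closed and nonempty, and put $\delta(y)=\operatorname{dist}(y,A)$. Let $\eta,C>0$, and let $r_j\ge0$ for $j\ge j_0$. Suppose that for each $j\ge j_0$ there is a measurable set $A_j\subset A$ with $\mu(A_j)\ge\eta$, such that each $v\in A_j$ admits $\xi\in M$ with*
$$\|\xi-v\|\le C2^{-j},\qquad\delta(\xi)\ge r_j.$$
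*Then $\sum_j(2^jr_j)^k<\infty$.*

*Proof.* Discard the indices with $r_j=0$. Define a measure on $M\setminus A$ by
$$d\nu=\delta^{-k}\,d\mu,$$
and put $E_j=\{u\in M:2\delta(u)>r_j\}$.

Take $v\in A_j$ with its point $\xi$, and put $\rho=\delta(\xi)$. Then $r_j\le\rho\le C2^{-j}$ and $\rho\le 2$. On the ball $B(\xi,\rho/2)$ we have $\rho/2<\delta<3\rho/2$. By (2), this ball has $\nu$-measure $\gg1$, whatever the size of $\rho$. It is contained in $E_j\cap B(v,2C2^{-j})$. Integrating over $v\in A_j$, and using Fubini's theorem and (2), we get
$$\eta\ll\int_{A_j}\nu\bigl(E_j\cap B(v,2C2^{-j})\bigr)\,d\mu(v)\le\int_{E_j}\mu\bigl(B(u,2C2^{-j})\bigr)\,d\nu(u)\ll2^{-jk}\nu(E_j).$$
Thus
$$2^{jk}\ll\nu(E_j).\tag{6}$$

A finite sum of distinct powers of $2$ is at most twice its largest term. Applying (6) to that term gives, uniformly in $J$ and $s>0$,
$$\sum_{j\le J,\ r_j^k>s}2^{jk}\ll\nu\{u:(2\delta(u))^k>s\}.$$
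Integrating over $s\in(0,\infty)$ yields
$$\sum_{j\le J}2^{jk}r_j^k\ll\int(2\delta)^k\,d\nu=2^k\mu(M\setminus A)\le2^k.$$
Let $J\to\infty$. ∎

**Proof of Theorem 1(i).** Suppose that the points which are not $\psi$-approximable form a set of positive measure. We show that $I(\psi)<\infty$.

For some $R\in\mathbb N$, the closed set
$$A=\{v\in M:\ \|\pi(x)-v\|\ge\psi(\|x\|)\text{ for all }x\in X(\mathbb Z)\text{ with }\|x\|\ge R\}$$
has positive measure. Apply Lemma 2 to $A$. Let $j$ be large, let $v\in A_j$, and let $x$ be the corresponding integral point. Then $\|x\|\ge R$, so the definition of $A$ gives
$$\operatorname{dist}(\pi(x),A)\ge\psi(\|x\|)\ge c_1\psi(2^j).$$
By (3), the point $\xi=\xi(x)\in M$ lies within $c_24^{-j}$ of $\pi(x)$. Here $c_1,c_2>0$ are independent of $j$ and $v$. Consequently
$$\|\xi-v\|\ll2^{-j},\qquad\operatorname{dist}(\xi,A)\ge r_j:=\max\{0,\ c_1\psi(2^j)-c_24^{-j}\}.$$
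Lemma 3 gives $\sum_j(2^jr_j)^k<\infty$. Since $c_12^j\psi(2^j)\le2^jr_j+c_22^{-j}$, the series in (1) converges. ∎

**Remark.** This section works unchanged for $d\ge2$, for any real nondegenerate indefinite form $Q$, any lattice $\Gamma\subset\mathrm O(Q)$, and any $x_0$ with $Q(x_0)\ne0$. When $I(\psi)=\infty$, it gives solutions $x\in\pm\Gamma x_0$ of arbitrarily large norm for almost every $v$.

## 4. The convergence case

The $G$-invariant measure $\operatorname{vol}$ on $X$ assigns to a set $E$ the Lebesgue measure of the cone $(0,1]\cdot E$. By §2, $(t,\xi)=(\|x\|,\xi(x))$ are coordinates on $X$ outside a compact set. Polar coordinates and the relation $s=m/t^2$ give
$$d\operatorname{vol}\asymp t^{d+1}\,|ds|\,d\mu(\xi)\asymp t^{k-1}\,dt\,d\mu(\xi).\tag{7}$$
In particular, $X_T=\{x\in X:\|x\|\le T\}$ has volume $\ll T^k$ for $T\ge1$.

**Proof of Theorem 1(ii).** Let $x_0\in X(\mathbb Z)$, and let $H$ be its stabilizer in $G$. This is the orthogonal group of the rational space $x_0^\perp$, which has dimension $d\ge3$. By (A), $H/(H\cap\Gamma)$ has finite volume.

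Integrate the function $g\mapsto\mathbf 1_{X_{2T}}(gx_0)$ over $G/(H\cap\Gamma)$ in two ways, by fibring over $G/\Gamma$ and over $G/H=X$. This gives
$$\int_{G/\Gamma}\#(g\Gamma x_0\cap X_{2T})\,d\bar\lambda(g\Gamma)=c\operatorname{vol}(X_{2T})\ll T^k,$$
where $c<\infty$ is the suitably normalized volume of $H/(H\cap\Gamma)$.

If $g$ has operator norm less than $2$, the integrand is at least $\#(\Gamma x_0\cap X_T)$. Such $g$ form a fixed nonempty open set, so $\#(\Gamma x_0\cap X_T)\ll T^k$. By (B), it follows that $\#(X(\mathbb Z)\cap X_T)\ll T^k$.

Splitting into the ranges $2^j\le\|x\|<2^{j+1}$ and using (2), we obtain
$$\sum_{x\in X(\mathbb Z)}\mu\bigl(B(\pi(x),\psi(\|x\|))\bigr)\ll\sum_{j\ge0}2^{jk}\psi(2^j)^k.$$
The right side is finite by (1). The Borel–Cantelli lemma finishes the proof. ∎

This completes the proof of Theorem 1.

**The volume formulation.** Put $\mathcal C(v,\psi)=\{x\in X:\|\pi(x)-v\|<\psi(\|x\|)\}$. Theorem 1.4 of [GS] restates the result as follows: for almost every $v$, this set contains infinitely many integral points if and only if it has infinite volume.

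To deduce this, note that by (3) the slice of $\mathcal C(v,\psi)$ at a large height $t$ lies between two balls $B(v,\psi(t)\pm O(t^{-2}))$. By (2) and (7), and since $\int_1^\infty t^{k-1}t^{-2k}\,dt<\infty$, the volume is finite exactly when
$$\sum_j\bigl(2^j\min\{1,\psi(2^j)\}\bigr)^k<\infty.$$
This is equivalent to $I(\psi)<\infty$ by (1), because either condition forces $\psi(2^j)<1$ for large $j$.

## Appendix. The shrinking target theorem

Gorodnik and Shah derive Theorem 1 from a dynamical result of independent interest [GS, Theorem 1.5]. We did not need it above, but it also has a short proof. The transversality idea is theirs. An averaging argument replaces their count of lattice elements and their analysis of individual lifts.

We reset the notation. Let $G$ be a real algebraic group, $\Gamma$ a lattice, and $\bar\lambda$ the invariant measure on $G/\Gamma$. Let $\sigma$ be an involution with fixed group $H$. Let $\{a_t\}$ be a one-parameter subgroup with $\sigma(a_t)=a_{-t}$, and let $Z$ be its centralizer. Put
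$$\alpha_t(g)=a_tga_{-t},\qquad U^{\mp}=\{g:\alpha_{\pm t}(g)\to1\text{ as }t\to\infty\},$$
and write $|\cdot|$ for Haar measure on $U^-$. The set $S=ZH$ is a closed submanifold of $G$.

As in [GS, §3], we use the decomposition
$$\mathfrak g=\mathfrak u^-\oplus\mathfrak z\oplus\mathfrak u^+,$$
which holds when $\operatorname{Ad}a_t$ is diagonalizable over $\mathbb R$. We take it as an explicit hypothesis. Some such hypothesis is necessary, since for unipotent $a_t$ in $\mathrm{SL}_2(\mathbb R)$ the targets below are null sets.

**Theorem 4** (Gorodnik–Shah). *Let $\mathcal B\subset S$ be bounded and measurable, of positive measure in $S$. There is a neighbourhood $\mathcal O$ of $1$ in $U^-$ with the following property. For any measurable sets $\Psi_n\subset\mathcal O$, any increasing sequence $t_n\to\infty$ and any $y_0\in G/\Gamma$, the set $\limsup_n a_{t_n}\Psi_n\mathcal By_0$*

*(i) has positive measure if $\sum|\Psi_n|=\infty$ and $\inf(t_{n+1}-t_n)>0$;*

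*(ii) is null if $\sum|\Psi_n|<\infty$.*

*Proof.* **Measure of the targets.** The involution $\sigma$ preserves $\mathfrak z$ and exchanges $\mathfrak u^+$ and $\mathfrak u^-$. Hence
$$\mathfrak z+\mathfrak h=\mathfrak z\oplus\{Y+\sigma Y:Y\in\mathfrak u^+\}$$
is a complement both to $\mathfrak u^-$ and to $\mathfrak u^+$. For $b=zh\in S$, the same is true of the tangent space $T_1(Sb^{-1})=\operatorname{Ad}(z)(\mathfrak z+\mathfrak h)$.

So $(u,b)\mapsto uby_0$ is a local diffeomorphism $U^-\times S\to G/\Gamma$. On compact sets it has bounded multiplicity and Jacobian $\asymp1$. For bounded $\mathcal O$ and any fixed $\mathcal B'\subset\mathcal B$ of positive measure, this gives
$$\bar\lambda(\Psi_n\mathcal B'y_0)\asymp|\Psi_n|.\tag{8}$$
Part (ii) follows from the Borel–Cantelli lemma.

**Choice of neighbourhoods.** Choose $b_0\in S$ such that each of its neighbourhoods meets $\mathcal B$ in positive measure. For $(u,b)$ near $(1,b_0)$, the formula $P(ubb_0^{-1})=u$ defines a smooth map $P$ from a neighbourhood of $1$ in $G$ to $U^-$. The kernel of $DP_1$ is $T_1(Sb_0^{-1})$. Hence the restrictions of $P$ to $U^-$ and to $U^+$ are both local diffeomorphisms at $1$.

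For $(u,w)\in U^-\times U^+$ near $(1,1)$, put
$$\Phi_{t,g_1,g_2}(u,w)=\bigl(P(\alpha_t(u)\,w\,g_1),\ P(u\,\alpha_{-t}(w)\,g_2)\bigr).$$
As $t\to\infty$ and $g_1,g_2\to1$, these maps converge in $C^1$, on a fixed neighbourhood of $(1,1)$, to the local diffeomorphism $(u,w)\mapsto(P(w),P(u))$.

We can therefore choose a small bounded open neighbourhood $V=V^{-1}$ of $1$ in $G$, and then a number $t_*$, as follows. For all $t\ge t_*$ and $g_1,g_2\in V^3$, the map $\Phi_{t,g_1,g_2}$ is injective on
$$W=(V\cap U^-)\times(V\cap U^+),$$
with Jacobian uniformly bounded away from zero. Moreover $\alpha_t(u),\alpha_{-t}(w)\in V$ for $(u,w)\in W$.

Choose $\mathcal O$, and a set $\mathcal B'\subset\mathcal B$ of positive measure near $b_0$, such that $ubb_0^{-1}\in V$ and $P(ubb_0^{-1})=u$ on $\mathcal O\times\mathcal B'$. These choices do not depend on $y_0$. With $y_1=b_0y_0$, we have
$$D_n:=\Psi_n\mathcal B'y_0\subset\{gy_1:g\in V,\ P(g)\in\Psi_n\}.$$

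**Averaging.** Fix $y\in G/\Gamma$ and $t\ge t_*$. Suppose that $(u,w)\in W$ satisfies
$$\alpha_t(u)\,w\,y\in D_i\cap a_tD_n.\tag{9}$$
Then also $u\,\alpha_{-t}(w)\,a_{-t}y\in D_n$. So there are $g_1,g_2\in V^3$ with
$$g_1y_1=y,\qquad g_2y_1=a_{-t}y,\qquad\Phi_{t,g_1,g_2}(u,w)\in\Psi_i\times\Psi_n.$$
The first two equations have at most $\#(V^6\cap\operatorname{Stab}(y_1))^2$ solutions $(g_1,g_2)$. This bound is finite and independent of $y$ and $t$. Hence the set of $(u,w)\in W$ satisfying (9) has measure $\ll|\Psi_i||\Psi_n|$. Integrating over $y$ and using the invariance of $\bar\lambda$, we get
$$\bar\lambda(D_i\cap a_tD_n)\ll|\Psi_i||\Psi_n|\qquad(t\ge t_*).\tag{10}$$

**Conclusion.** Assume the hypotheses of (i), and put $F_n=a_{t_n}D_n$. By (8) and (10), $\bar\lambda(F_i\cap F_n)\ll\bar\lambda(F_i)\bar\lambda(F_n)$ whenever $|n-i|$ exceeds a fixed constant. With $\Sigma=\sum_{n=N}^{N'}\bar\lambda(F_n)$, the Cauchy–Schwarz inequality gives
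$$\bar\lambda\Bigl(\bigcup_{n=N}^{N'}F_n\Bigr)\ge\frac{\Sigma^2}{\sum_{i,n=N}^{N'}\bar\lambda(F_i\cap F_n)}\gg\frac{\Sigma^2}{\Sigma^2+\Sigma}.$$
Let $N'\to\infty$, so that $\Sigma\to\infty$, and then let $N\to\infty$. Since $\bar\lambda$ is finite, $\bar\lambda(\limsup F_n)>0$. ∎

## References

[BDV] V. Beresnevich, D. Dickinson, S. Velani, *Measure theoretic laws for lim sup sets*, Mem. Amer. Math. Soc. 179 (2006), no. 846; arXiv:math/0401118.

[BT] A. S. Besicovitch, S. J. Taylor, *On the complementary intervals of a linear closed set of zero Lebesgue measure*, J. London Math. Soc. 29 (1954), 449–459.

[BH] A. Borel, Harish-Chandra, *Arithmetic subgroups of algebraic groups*, Ann. of Math. 75 (1962), 485–535.

[D] S. G. Dani, *Divergent trajectories of flows on homogeneous spaces and Diophantine approximation*, J. Reine Angew. Math. 359 (1985), 55–89.

[DRS] W. Duke, Z. Rudnick, P. Sarnak, *Density of integer points on affine homogeneous varieties*, Duke Math. J. 71 (1993), 143–179.

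[FKMS] L. Fishman, D. Kleinbock, K. Merrill, D. Simmons, *Intrinsic Diophantine approximation on quadric hypersurfaces*, J. Eur. Math. Soc. 24 (2022); arXiv:1405.7650.

[GS] A. Gorodnik, N. A. Shah, *Khinchin's theorem for approximation by integral points on quadratic varieties*, Math. Ann. 350 (2011), 357–380. Theorem numbers refer to arXiv:0804.3530.

[HP] S. Hersonsky, F. Paulin, *On the almost sure spiraling of geodesics in negatively curved manifolds*, J. Differential Geom. 85 (2010); arXiv:0708.3389.

[KR] P. Koskela, S. Rohde, *Hausdorff dimension and mean porosity*, Math. Ann. 309 (1997), 593–609.

[Si] C. L. Siegel, *Einheiten quadratischer Formen*, Abh. Math. Sem. Hansischen Univ. 13 (1940), 209–239.

[Su] D. Sullivan, *Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics*, Acta Math. 149 (1982), 215–237.

[T] J. Tseng, *Badly approximable vectors on rational quadratic varieties*, arXiv:1008.0445.
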